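# Current persistence and a proof of the Shnirelman peak in unidirectional quantum billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem in a closed channel with parallel walls, such as the Monza billiard. We construct a projection onto the waves moving in one direction and bound its failure to be conserved in trace norm, uniformly in the number of open modes. It follows that the mean probability of reversing direction in time $T$ is asymptotically at most a constant times $T/t_H$, where $t_H$ is the Heisenberg time. The constant is proportional to the sum of the curvature jumps. If the first discontinuity occurs in the $m$th derivative of the curvature, the bound improves by a factor $K^{-m/2}$ at wave-number $K$. The same factor bounds the splitting of the time-reversal doublets in units of the mean level spacing. For continuous curvature the level spacing distribution therefore develops an atom of weight at least $1/2$ at zero. For analytic walls almost all levels form doublets split by $O(e^{-c\sqrt K})$. No assumption on the classical dynamics is made.

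## 1. Introduction

In a billiard shaped as a closed channel with parallel walls, a trajectory that starts clockwise remains clockwise [1]. Time reversal exchanges the two families of trajectories, and the motion within each can be hyperbolic [2]. The quantum billiard has no such conservation law. One would like to know how long it keeps its direction of motion, and what trace this leaves in the spectrum.

Veble, Prosen and Robnik [3] studied these questions numerically for the *Monza billiard*, a channel made of straight and circular pieces. They found doublets split by a roughly constant fraction of the mean level spacing, and current reversals on the scale of the Heisenberg time. Their explanation was a heuristic estimate of the overlap of two Wigner functions. Gutkin [4] attributed this algebraic tunneling to diffraction at the curvature jumps. He contrasted it with smooth convex billiards of constant width, where KAM tori separate the two directions. The doublets of those billiards were later measured and described by a random matrix model [5]. Horvat and Prosen [6] found that the reflection from a single bend is concentrated near the last open mode.

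The resulting excess of small spacings is named after Shnirelman, whose theorem on asymptotic multiplicity concerns nearly integrable systems [7, 8]. For chaotic channels the available theorems concern the classical dynamics [2] and quantum ergodicity [9], and do not resolve the mean level spacing. To our knowledge, neither the time scale nor the peak reported in [3] has been proved. Semiclassical propagation does not give them, since it is controlled only for times much shorter than the Heisenberg time.

In this paper we prove bounds on both effects and show how they improve with the smoothness of the walls. Let $\Omega$ be an embedded channel around a simple closed $C^1$ curve, whose curvature $\kappa$ is smooth on each of finitely many closed arcs. We choose units in which the width is $\pi$, and assume $\pi|\kappa|/2\le\rho<1$. Let $m\ge0$ be such that $\kappa,\dots,\kappa^{(m-1)}$ are continuous, and let $J_m$ be the sum of the absolute jumps of $\kappa^{(m)}$. The Monza billiard has $m=0$.

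Let $H=-\nabla^2$ with Dirichlet conditions have levels $E_i$ and real orthonormal eigenfunctions $\varphi_i$. The mean spacing is $\Delta=4\pi/|\Omega|$ and the Heisenberg time is $t_H=2\pi/\Delta$. The momentum $P$ along the channel is $-i$ times the arc-length derivative along the closed curves parallel to the walls. It is self-adjoint, and $\chi=\mathbf 1(P>0)$ measures the direction of motion. Choose at random one of the $N_K$ eigenstates with $K^2\le E_i<4K^2$, and measure $\chi$ twice, a time $T$ apart. The two outcomes differ with probability

$$p_K(T)=\frac1{N_K}\sum_{K^2\le E_i<4K^2}\big\|[e^{-iHT},\chi]\varphi_i\big\|^2 .$$

Our main result is the following.

*As $K\to\infty$, uniformly in $T$,*

$$p_K(T)\le\gamma_K\frac{|T|}{t_H}+O(K^{-1/5}),\qquad \gamma_K=C\,J_mK^{-m/2}+O(K^{-(m+1)/2}),\tag{1}$$

*where $C$ depends only on $\rho$ and $m$. Moreover, uniformly in $S>0$, all but a fraction*

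$$\gamma_K/S+O(K^{-1/5})\tag{2}$$

*of the $N_K$ levels can be grouped into disjoint pairs of consecutive levels, each split by at most $S\Delta$. If $\kappa$ is real analytic, both statements hold with $\gamma_K=O(e^{-c\sqrt K})$ for some $c=c(\Omega)>0$.*

The method is developed in section 2. In section 3 we prove (1) and (2) and apply them to the Monza billiard and to smoother channels. Section 4 contains the conclusions. Three auxiliary estimates are proved in the appendices.

## 2. Projection onto right-moving waves

We regard the Helmholtz equation as an evolution equation along the channel and look for a projection that nearly commutes with this evolution. Throughout, $\lesssim$ and $\asymp$ hide constants depending only on $\rho$ and $m$, while the constants in $O(\cdot)$ may depend on $\Omega$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

Let $s$ be the arc length on the centre line and $y\in(-\pi/2,\pi/2)$ the normal coordinate. The area element is $h\,ds\,dy$ with $h=1+\kappa(s)y$, and $P=-ih^{-1}\partial_s$. Since $\oint|\kappa|\,ds\ge2\pi$, the length $L$ of the centre line exceeds $\pi^2$. On $L^2(dy)$ we use the basis $e_n=\sqrt{2/\pi}\,\sin n(y+\pi/2)$, $n\ge1$, and write $\hat ne_n=ne_n$. Multiplication by $y$ has the matrix

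$$y_{nl}=-\frac4\pi\big(1-(-1)^{n+l}\big)\frac{nl}{(n^2-l^2)^2},\qquad y_{nn}=0.\tag{3}$$

For a function $\varphi$ on $\Omega$ put $u(s)=\varphi(s,\cdot)$ and $v=h^{-1}u'$, where the prime denotes $\partial_s$. The equation $H\varphi=E\varphi$ becomes

$$u'=hv,\qquad v'=-Au,\qquad A=\partial_yh\partial_y+Eh=\tfrac12(hD+Dh),\qquad D=E-\hat n^2.\tag{4}$$

The boundary is $C^{1,1}$, so eigenfunctions belong to $H^2(\Omega)$ [10]. Hence $u\in L^2_s(H^2\cap H_0^1)\cap H^1_s(H^1_0)$ and $v\in L^2_s(H^1_0)\cap H^1_s(L^2)$. This justifies the differentiations below, and shows that $u$ and $v$ are continuous across curvature jumps.

Fix a large integer $k$ and consider the energy window $I_k=[k^2,(k+1)^2)$. We introduce weights $\Lambda e_n=\omega_ne_n$, where

$$\omega_n^2=|k^2-n^2|+k\asymp(n+k)(|n-k|+1),\qquad\text{so that}\qquad\sum_n\frac{n^2}{\omega_n^4}\lesssim1.\tag{5}$$

The commutator of $\partial_y^2$ with a smooth function of $y$ is of first order, and $n\lesssim\omega_n^2$. Multiplication by such a function is therefore bounded in the norm $\|\Lambda^2\cdot\|$, uniformly in $k$. By duality and interpolation it is bounded in $\|\Lambda^\sigma\cdot\|$ for $|\sigma|\le2$.

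In terms of $U=(\Lambda^{1/2}u,\Lambda^{-1/2}v)\in L^2\oplus L^2$, equation (4) reads

$$U'=\mathcal AU,\qquad\mathcal A(\kappa,E)=\Lambda^{1/2}a\Lambda^{1/2},\qquad a=\begin{pmatrix}0&h\\-\Lambda^{-1}A\Lambda^{-1}&0\end{pmatrix}.\tag{6}$$

The domain of $\mathcal A$ is that of $\Lambda$. The operators $a$, $\partial_\kappa a$ and $k\partial_Ea$ are uniformly bounded in $\|\Lambda^\sigma\cdot\|$ for $|\sigma|\le1$.

For the moment we treat $\kappa$ as a parameter. Let $\Pi(\kappa,E)$ be the Riesz projection of $\mathcal A$ onto its $k-1$ highest eigenvalues on the positive imaginary axis. These belong to the fastest right-moving modes of a circular bend. Let $\mathcal D$ be the complex neighbourhood in which $\kappa$ is within $c$ of $[-2\rho/\pi,2\rho/\pi]$ and $E$ is within $ck$ of $I_k$, for a small $c=c(\rho)$.

In appendix A we show that $\Pi$ is holomorphic in $\mathcal D$. Locally it equals $(2\pi i)^{-1}\oint_\Gamma R\,dz$, where $R=(z-\mathcal A)^{-1}$ and $\Gamma$ is a triangle on which $|z|\gtrsim\sqrt k$ and

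$$\|\Lambda^\sigma(\Lambda+|z|)R\Lambda^{-\sigma}\|+\|\Lambda^\sigma R(\Lambda+|z|)\Lambda^{-\sigma}\|\lesssim1,\qquad\sigma=0,\pm\tfrac12.\tag{7}$$

We shrink $\mathcal D$ by a fixed factor whenever we use Cauchy's estimate in it.

Since $\oint_\Gamma\omega(\omega+|z|)^{-2}|dz|\lesssim1$ for all $\omega>0$, equation (7) gives

$$\oint_\Gamma\Big(\|\Lambda^{1/2}Rx\|^2+\|\Lambda^{1/2}R^*x\|^2+\|R\Lambda^{1/2}x\|^2+\|R^*\Lambda^{1/2}x\|^2\Big)|dz|\lesssim\|x\|^2 .$$

As in Kato's theory of smooth perturbations [11], the Cauchy–Schwarz inequality now yields

$$\Big\|\oint_\Gamma R\Lambda^{1/2}X\Lambda^{1/2}R\,dz\Big\|\lesssim\|X\|\tag{8}$$

in both the operator norm and the trace norm. For the former one uses the first two terms above. For the latter one applies the last two to operators $X$ of rank one.

At $\kappa=0$ the projection is explicit, and we denote it by $\Pi^\flat(E)$. It vanishes on the modes $n\ge k$. On a mode $n<k$ it acts on $(u_n,v_n)$ as

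$$\pi_n=\frac12\begin{pmatrix}1&-i/\lambda_n\\ i\lambda_n&1\end{pmatrix},\qquad\lambda_n=\sqrt{E-n^2},\qquad\operatorname{Re}\lambda_n\asymp|\lambda_n|\asymp\omega_n .\tag{9}$$

Taking $X=\partial_\kappa a$ in (8) gives $\|\partial_\kappa\Pi\|\lesssim1$. Integration from $\kappa=0$ then gives $\|\Pi\|\lesssim1$.

The main step is to show that $\partial_\kappa\Pi$ is also bounded in trace norm, although the rank of $\Pi$ grows with $k$. As $\mathcal A$ is affine in $\kappa$, we have $[\mathcal A,\Pi^\flat]=\kappa\Lambda^{1/2}G\Lambda^{1/2}$ with $G$ independent of $\kappa$. Set $\pi_n=0$ for $n\ge k$. In the variables $(u,v)$, the $(n,l)$ block of $[\partial_\kappa\mathcal A,\Pi^\flat]$ is

$$y_{nl}\left[\begin{pmatrix}0&1\\-d&0\end{pmatrix}\pi_l-\pi_n\begin{pmatrix}0&1\\-d&0\end{pmatrix}\right],\qquad d=\frac{(E-n^2)+(E-l^2)}2.\tag{10}$$

The corresponding block of $G$ is obtained by multiplying by $\mathrm{diag}(1,\omega_n^{-1})$ on the left and by $\mathrm{diag}(\omega_l^{-1},1)$ on the right. In estimating trace norms we may drop bounded diagonal factors, and hence also the parity factor in (3).

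For $n,l<k$ the bracket in (10) equals $\frac i4(\lambda_n-\lambda_l)^2\,\mathrm{diag}(-1/\lambda_n,1/\lambda_l)$. Its double zero cancels the double pole in (3), because $l^2-n^2=\lambda_n^2-\lambda_l^2$. We are left with the matrix

$$\frac{nl}{\omega_n\omega_l(\lambda_n+\lambda_l)^2}=\int_0^\infty\frac{ne^{-\tau\lambda_n}}{\omega_n}\,\frac{le^{-\tau\lambda_l}}{\omega_l}\,\tau\,d\tau .$$

This is an integral of matrices of rank one. Its trace norm is $\lesssim\sum_{n<k} n^2\omega_n^{-2}(\operatorname{Re}\lambda_n)^{-2}\lesssim1$ by (5).

If exactly one of $n,l$ is below $k$, then $|n^2-l^2|=\alpha_n+\alpha_l$, where $\alpha_n=|n^2-(k-\frac12)^2|\asymp\omega_n^2$. Up to bounded diagonal factors, these parts of $G$ are sums of blocks of the matrices

$$\frac{nl\,\omega_n^\sigma\omega_l^{-\sigma}}{(\alpha_n+\alpha_l)^2}=\int_0^\infty\big(\tau^{\frac{1+\sigma}2}n\omega_n^\sigma e^{-\tau\alpha_n}\big)\big(\tau^{\frac{1-\sigma}2}l\omega_l^{-\sigma}e^{-\tau\alpha_l}\big)\,d\tau,\qquad\sigma=0,\pm1 .$$

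By Cauchy–Schwarz their trace norms are again $\lesssim\sum n^2\omega_n^{-4}$. The part with $n,l\ge k$ vanishes. Thus $\|G\|_1\lesssim1$.

Since $[R,\Pi^\flat]=R[\mathcal A,\Pi^\flat]R$, equation (8) gives $\|[\Pi,\Pi^\flat]\|_1\lesssim1$. By Cauchy's estimate the same holds for $[\partial_\kappa\Pi,\Pi^\flat]$. Every differentiable family of projections satisfies $\partial\Pi=[[\partial\Pi,\Pi],\Pi]$, so

$$\|\partial_\kappa\Pi\|_1\lesssim\|[\partial_\kappa\Pi,\Pi^\flat]\|_1+\|\partial_\kappa\Pi\|\,\|\Pi-\Pi^\flat\|_1\lesssim1+\|\Pi-\Pi^\flat\|_1 .$$

All these operators have finite rank. Gronwall's inequality on the segment from $0$ to $\kappa$ therefore gives

$$\|\Pi-\Pi^\flat\|_1+\|\partial_\kappa\Pi\|_1\lesssim1\qquad\text{in }\mathcal D.\tag{11}$$

We now let $\kappa$ depend on $s$. The selected modes are separated from the others by a gap of order $\sqrt k$, so we can use the iteration scheme of adiabatic theory [12, 13]. Put $Z_{-1}=0$ and, for $j\ge0$,

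$$R_j=(z-\mathcal A+Z_{j-1})^{-1},\qquad\Pi_j=\frac1{2\pi i}\oint_\Gamma R_j\,dz,\qquad Z_j=[\Pi_j',\Pi_j].$$

Then $\Pi_0=\Pi$, $\Pi_j'=[Z_j,\Pi_j]$ and $[\mathcal A,\Pi_j]=[Z_{j-1},\Pi_j]$. Consequently, for $j\ge1$,

$$\begin{aligned}
\Pi_j'-[\mathcal A,\Pi_j]&=[Z_j-Z_{j-1},\Pi_j],\\
\Pi_j-\Pi_{j-1}&=-\frac1{2\pi i}\oint_\Gamma R_j(Z_{j-1}-Z_{j-2})R_{j-1}\,dz,\\
Z_j-Z_{j-1}&=[(\Pi_j-\Pi_{j-1})',\Pi_j]+[\Pi_{j-1}',\Pi_j-\Pi_{j-1}].
\end{aligned}\tag{12}$$

We regard $\Pi_j$ as a holomorphic function of $E$ and of independent bounded variables $\kappa,\kappa',\dots,\kappa^{(j)}$. The prime acts by the chain rule, and by Cauchy's estimate it costs only a factor $O(1)$.

As long as $\|Z_{j-1}\|=O(1)$ and $k$ is large, a Neumann series gives $\|R_j\|\lesssim1/|z|$ and $\|\Pi_j-\Pi\|=O(k^{-1/2})$. The integral in (12) gains a factor $\oint|z|^{-2}|dz|\lesssim k^{-1/2}$. By (11) we have $\|Z_0\|_1=O(1)$, and induction gives

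$$\|\Pi_j-\Pi_{j-1}\|_1+\|Z_j-Z_{j-1}\|_1=O(k^{-j/2}),\qquad1\le j\le m+1.\tag{13}$$

The highest derivative $\kappa^{(j)}$ enters $\Pi_j$ only through $\Pi'_{j-1}$. Hence

$$\frac{\partial\Pi_j}{\partial\kappa^{(j)}}=-\frac1{2\pi i}\oint_\Gamma R_j\Big[\frac{\partial\Pi_{j-1}}{\partial\kappa^{(j-1)}},\Pi_{j-1}\Big]R_j\,dz ,$$

and (11) implies $\|\partial\Pi_m/\partial\kappa^{(m)}\|_1\lesssim k^{-m/2}$. At a junction of two arcs, $\kappa^{(m)}$ is the only argument of $\Pi_m$ that can jump.

We take $\Pi_*=\Pi_{m+1}$ on each arc. By (12), (13) and the last estimate, its total defect satisfies

$$\begin{aligned}\beta_k&:=\sum_{\rm arcs}\int\sup_E\|\Pi_*'-[\mathcal A,\Pi_*]\|_1\,ds+\sum_{\rm junctions}\sup_E\|\Pi_*(s+0)-\Pi_*(s-0)\|_1\\&\;\lesssim J_mk^{-m/2}+O(k^{-(m+1)/2}).\end{aligned}\tag{14}$$

The suprema are over the complex neighbourhood of $I_k$. We also have $\|\Pi_*-\Pi^\flat\|_1=O(1)$ there.

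If $\kappa$ is analytic, we perform $j_*=\lfloor c'\sqrt k\rfloor$ steps. Start in a fixed strip $|\operatorname{Im}s|\le r$ in which $\|Z_0\|_1=O(1)$, and narrow it by $r/j_*$ at each step. Let $\epsilon_j$ be the supremum of $\|Z_j-Z_{j-1}\|_1$ over $E$ and the $j$th strip.

If $\epsilon_l\le2^{-l}\epsilon_0$ for $l<j$, then $Z_{j-1}$, $\Pi_j$ and $\Pi_{j-1}'$ are bounded independently of $j$ and $k$. Equation (12) and Cauchy's estimate in $s$ give $\epsilon_j\le O(j_*k^{-1/2})\,\epsilon_{j-1}$. This is at most $\epsilon_{j-1}/2$ if $c'$ is small. With $\Pi_*=\Pi_{j_*}$ we obtain $\beta_k=O(e^{-c\sqrt k})$, and again $\|\Pi_*-\Pi^\flat\|_1=O(1)$.

## 3. Monza billiard and smoother channels

Let $\mathcal H_k$ be the span of the eigenfunctions with $E_i\in I_k$, and let $\mathbf 1_k$ be the projection onto it. To cover the whole spectrum we set $I_1=[0,4)$. Let $\mathcal U_k(s)$ map $\varphi\in\mathcal H_k$ to its data $U(s)$ on a cross section. In appendix B we prove the flux bound

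$$\sup_s\|\mathcal U_k(s)\|^2\lesssim k,\qquad k\ge1.\tag{15}$$

Our projections depend on the energy, which is handled as follows. If $X(E)$ is holomorphic within distance $ck$ of $I_k$, the map $\varphi_i\mapsto X(E_i)U_i(s)$ on $\mathcal H_k$ equals

$$X(k^2)\,\mathcal U_k(s)+\int_{I_k}\partial_EX(E)\,\mathcal U_k(s)\,\mathbf 1(H>E)\,dE .\tag{16}$$

By (15) and Cauchy's estimate, its trace norm is $\lesssim\sqrt k\,\sup\|X\|_1$.

For $E_i\in I_k$ put $V_i(s)=\Pi_*(s,E_i)U_i(s)$. Define $Q\varphi_i=\Lambda^{-1/2}V_{i,1}$, the wavefunction belonging to the first component of $V_i$, and let $Q$ vanish on $\mathcal H_k^\perp$. Thus $Q\varphi_i$ is our approximation to the right-moving part of $\varphi_i$. In appendix C we show that it agrees on average with the exact one:

$$\|Q-\chi\mathbf 1_k\|_2^2+\|\mathbf 1(P=0)\mathbf 1_k\|_2^2=O(k^{4/5}).\tag{17}$$

To compute $[H,Q]$ we use the Wronskian $\mathcal W(V,U)=\langle V_1,U_2\rangle-\langle V_2,U_1\rangle$. Let $\varphi_j$ be any eigenfunction, with $U_j$ formed using the weights of the window $k$. Since $A(E_i)-A(E_j)=(E_i-E_j)h$, equation (4) gives on each arc

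$$\frac d{ds}\mathcal W(V_i,U_j)=(E_i-E_j)\langle hQ\varphi_i,u_j\rangle+\mathcal W\big((\Pi_*'-[\mathcal A,\Pi_*])U_i,U_j\big).$$

Integrating around the channel, we obtain the exact identity

$$(E_j-E_i)\langle Q\varphi_i,\varphi_j\rangle_\Omega=\oint\mathcal W\big(\mathcal E(ds,E_i)U_i(s),U_j(s)\big).\tag{18}$$

Here the measure $\mathcal E$ has density $\Pi_*'-[\mathcal A,\Pi_*]$ on the arcs, and its atoms are the jumps of $\Pi_*$.

The weights $\omega_n$ of two windows $k$ and $k'$ differ by a factor $\lesssim1+|k-k'|$, uniformly in $n$. Equations (14)–(16) and (18) therefore imply

$$\|\mathbf 1_{k'}[H,Q]\|_1\lesssim\beta_k\sqrt{kk'(1+|k-k'|)}.\tag{19}$$

For $|k-k'|\ge2$ the energy differences are $\gtrsim|k-k'|(k+k')$. Dividing the matrix elements by them gives

$$\sum_{|k'-k|\ge2}\|\mathbf 1_{k'}Q\|_2^2\lesssim\beta_k^2\sum_{|k'-k|\ge2}\frac{kk'}{|k-k'|(k+k')^2}=O(\log k).$$

For the three remaining windows, Duhamel's formula and (19) give $\|\mathbf 1_{k'}[e^{-iHT},Q]\|_1\lesssim k\beta_k|T|$.

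Together with (17), this decomposes $Y=[e^{-iHT},\chi]\mathbf 1_k$ as $Y_1+Y_2$, with $\|Y_1\|_1\lesssim k\beta_k|T|$ and $\|Y_2\|_2^2=O(k^{4/5})$ uniformly in $T$. Since $\|Y\|\le2$, we have $\|Y\|_2^2\le2\|Y_1\|_1+\|Y\|_2\|Y_2\|_2$. It follows that

$$\|[e^{-iHT},\chi]\mathbf 1_k\|_2^2\le4\|Y_1\|_1+\|Y_2\|_2^2\lesssim k\beta_k|T|+O(k^{4/5}).$$

We sum over the windows that meet $[K^2,4K^2)$ and divide by $N_K$, which is asymptotic to $3K^2/\Delta$ by Weyl's law. With the bounds on $\beta_k$ from section 2, this proves (1), including the analytic case.

We turn to the spectrum, where time reversal enters. Complex conjugation changes the sign of $P$. In the real eigenbasis, $\operatorname{sgn}P$ therefore has the antisymmetric matrix $2i\operatorname{Im}\chi_{ji}$, where $\chi_{ji}=\langle\chi\varphi_i,\varphi_j\rangle$.

Put $\delta=S\Delta$ and cut the spectrum into clusters at every gap larger than $\delta$. Pairing consecutive levels leaves one level unpaired in each cluster of odd size, and none in the others. At most two clusters are cut by the ends of $[K^2,4K^2)$, and these leave at most two further levels unpaired.

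An antisymmetric matrix of odd size is singular. The span of an odd cluster thus contains a unit vector $\varphi$ for which $(\operatorname{sgn}P)\varphi$ is orthogonal to the whole cluster. Hence

$$1=\|(\operatorname{sgn}P)\varphi\|^2+\|\mathbf 1(P=0)\varphi\|^2\le\sum_{i\in{\rm cluster}}\Big(4\sum_{j:\,|E_j-E_i|>\delta}|\chi_{ji}|^2+\|\mathbf 1(P=0)\varphi_i\|^2\Big).$$

If $|E_j-E_i|>\delta$, the average of $|e^{-iE_jT}-e^{-iE_iT}|^2$ over $0\le T\le2/\delta$ is at least one. Summing over the odd clusters and using (17) and (1), we find that the fraction of unpaired levels is at most

$$4\cdot\frac\delta2\int_0^{2/\delta}p_K(T)\,dT+O(K^{-1/5})\le\frac{2\gamma_K}{\pi S}+O(K^{-1/5}).$$

This proves (2). In particular, the fraction $W_K(S)$ of consecutive spacings not exceeding $S\Delta$ satisfies

$$W_K(S)\ge\frac12\Big(1-\frac{\gamma_K}S\Big)-O(K^{-1/5}).\tag{20}$$

For the Monza billiard of [3] we have $m=0$ and $\rho=11/13$. Equation (1) shows that $p_K(T)\to0$ whenever $T=o(t_H)$. Reversal with a fixed positive probability therefore takes at least a fixed fraction of $t_H$. During this time a classical particle travels a distance proportional to $K$. The bound has the same order as the reversal time observed in [3].

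For a channel of width $w$ made of straight pieces and circular bends, $J_0$ is $w/\pi$ times the sum of the curvature jumps in the original units. If the radii of the centre line are at least $w$, we may take $\rho=1/2$, and $C$ is then an absolute constant. Equation (20) gives

$$\liminf_{K\to\infty}W_K\big(\sqrt{J_0}\big)\ge\tfrac12-\tfrac C2\sqrt{J_0}.$$

In a thin track with a given number of bends, nearly half of all spacings thus lie close to zero. This excludes the Poisson, GOE and GUE spacing laws. The bound does not depend on the lengths of the straight pieces. It therefore covers chaotic examples, since tracks whose bends subtend at least $\pi$ and are separated by sufficiently long straight pieces are hyperbolic [2].

If the curvature is continuous, then $\gamma_K=O(K^{-1/2})$ for every admissible width. Every limit of the spacing distribution then has an atom of weight at least $1/2$ at $S=0$. More precisely, take $S=K^{\varepsilon-m/2}$ in (2), with any $\varepsilon>0$. A fraction of the levels tending to one then belongs to doublets split by at most $K^{\varepsilon-m/2}$ mean spacings. For smooth walls, all but a fraction $O(K^{-1/5})$ of the levels form doublets split by less than any prescribed power of $1/K$. For analytic walls the same holds with splitting $O(e^{-c\sqrt K})$, after decreasing $c$.

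The overlap estimate in [3] makes no reference to the curvature, so it would predict the same order of splitting in all these channels. Our result shows that a splitting comparable to the mean spacing requires curvature jumps, in agreement with the mechanism proposed in [4].

## 4. Conclusions

We have obtained two results.

(i) The projection onto the right-moving modes of a bend depends on the curvature in a Lipschitz way in trace norm, uniformly in the number of open modes. This rests on the cancellation in (10). It allows adiabatic theory to be applied with the small parameter $k^{-1/2}$ to a channel of fixed shape.

(ii) In every channel with piecewise smooth curvature, the direction of motion persists on average for all times small compared with the Heisenberg time. Continuity of the curvature, and of each further derivative, extends this time by a factor $\sqrt K$ and reduces the bound on the doublet splitting by the same factor. This gives a Shnirelman peak without using invariant tori, spatial symmetry or a random matrix hypothesis.

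Our bounds on tunneling are one-sided. We have not proved that the splitting in the Monza billiard stays bounded away from zero, nor that the doublets have GUE statistics. We have not evaluated $C$, and (20) is informative only when $\gamma_K$ is small. For the wide channel of [3] it is thus the time scale (1), rather than the peak, that is established. The error exponent $1/5$ is not claimed to be optimal.

## Appendix A. The gap and the resolvent

Let $\kappa$ be real and $E\in I_k$. In the variables $(h^{-1/2}u,h^{1/2}v)$ the generator of (4), with $\kappa$ frozen, is

$$\begin{pmatrix}0&1\\-B&0\end{pmatrix},\qquad B=h^{1/2}Ah^{1/2}=hDh+\kappa^2/4 .$$

The operator $B$ is self-adjoint on $H^2\cap H_0^1$, with eigenvalues $9k^2\ge b_1>b_2>\cdots$.

If $Bf=bf$, then $g=hf$ solves $\partial_y^2g+[E-(b-\kappa^2/4)h^{-2}]g=0$. Its Prüfer phase, defined by $\tan\theta=\sqrt E\,g/\partial_yg$, obeys

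$$\partial_y\theta=\sqrt E-\frac{b-\kappa^2/4}{\sqrt E\,h^2}\sin^2\theta .$$

For $|b|\lesssim k$ we have $|\partial_y\theta-\sqrt E|\lesssim1$, so integration by parts gives $|\int h^{-2}\cos2\theta\,dy|\lesssim1/k$. The total increment of $\theta$ decreases with $b$ and equals $n\pi$ at $b=b_n$. Using $\int h^{-2}dy=\pi/(1-\pi^2\kappa^2/4)$, we find

$$\big|b_n-2(1-\pi^2\kappa^2/4)\sqrt E(\sqrt E-n)\big|\lesssim1,\qquad n=k-1,\ k .$$

Hence $b_{k-1}\asymp k$ and $b_{k-1}-b_k\asymp k$.

Choose $\zeta\asymp\sqrt k$ such that $\zeta^2$ lies between $b_k$ and $b_{k-1}$, at distance $\gtrsim k$ from both. Let $\Gamma$ be the triangle with vertices $i\zeta$ and $i\zeta+4k(i\pm1)$. It encloses exactly the eigenvalues $i\sqrt{b_n}$ with $n<k$. On $\Gamma$ we have

$$|z^2+b_n|\gtrsim|z|^2+|b_n|+k\qquad\text{for all }n.\tag{A.1}$$

Put $\Lambda_B=(|B|+k)^{1/2}$. The operator $B-h^2D$ is of first order with bounded coefficients. For each fixed $\varepsilon>0$ and large $k$ we also have $\|\partial_yf\|\le2k\|f\|+\varepsilon\|Df\|$. It follows that $\|\Lambda_B^2f\|\asymp\|\Lambda^2f\|$, and hence $\|\Lambda_B^\sigma f\|\asymp\|\Lambda^\sigma f\|$ for $|\sigma|\le2$.

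It is therefore enough to prove (7) in the variables $(\Lambda_B^{1/2}h^{-1/2}u,\Lambda_B^{-1/2}h^{1/2}v)$, with $\Lambda_B$ in place of $\Lambda$. There $R$ is the direct sum of the matrices

$$\frac1{z^2+b_n}\begin{pmatrix}z&\mu_n\\-b_n/\mu_n&z\end{pmatrix},\qquad\mu_n=(|b_n|+k)^{1/2}.$$

By (A.1) their norms are $\lesssim(\mu_n+|z|)^{-1}$. This proves (7) for real parameters.

A complex change of $\kappa$ by at most $c$, and of $E$ by at most $ck$, changes $a$ by $\lesssim c$ in the norms $\|\Lambda^\sigma\cdot\|$, $|\sigma|\le1$. For small $c$, a Neumann series preserves (7) on the same contour. The resulting local projections agree at real parameters, so they define a single holomorphic function on $\mathcal D$.

## Appendix B. The flux through a cross section

Let $\varphi\in\mathcal H_k$ be normalized. It satisfies (4) at $E=k^2$ with an additional term $-hf$ in the equation for $v'$, where $f=(H-k^2)\varphi$. The functions $f$, $v$, $\hat nu$ and $\Lambda u$ all have $L^2(ds\,dy)$ norm $\lesssim k$.

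Put $j_n=|n-k|+1$. From (5), considering the cases $j_l\le j_n$ and $j_l>j_n$ separately, we get

$$\frac n{\omega_n^2+\omega_l^2}\lesssim\frac1{j_n+j_l}.\tag{B.1}$$

The matrix on the right is bounded on $\ell^2$ by Hilbert's inequality.

Let $\tilde\Lambda$ be diagonal, with entries $\tilde\omega_n=\omega_n$ for $n<k$ and $\tilde\omega_n=i\omega_n$ for $n\ge k$. Then $\|\tilde\Lambda^2-D\|\le k$, and (3) gives

$$|y_{nl}|\,|\tilde\omega_n-\tilde\omega_l|^2\lesssim\frac{nl}{\omega_n^2+\omega_l^2}.$$

Since $A=\frac12(hD+Dh)$, equation (B.1) shows that

$$A=\tilde\Lambda h\tilde\Lambda+F,\qquad\|Fg\|\lesssim\|\hat ng\|+k\|g\|.\tag{B.2}$$

The same estimate with $\omega$ in place of $\tilde\omega$ gives

$$|\operatorname{Re}\langle h\Lambda^2g,g\rangle-\langle h\Lambda g,\Lambda g\rangle|\lesssim\|\hat ng\|\,\|g\|\le(\|\Lambda g\|+k\|g\|)\|g\|.$$

Take $g=(\Lambda^2+\nu k)^{-1}v$ with a sufficiently large constant $\nu=\nu(\rho)$. Then $\operatorname{Re}\langle hv,g\rangle\gtrsim\|\Lambda^{-1}v\|^2$. Using $hv=u'$, integrating by parts, and noting that $\Lambda^{-2}A$ is bounded, we obtain

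$$\oint\|\Lambda^{-1}v\|^2ds\lesssim\oint\|u\|\,\|\Lambda^{-2}(Au+hf)\|\,ds\lesssim1 .$$

Now introduce $\xi_\pm=\tilde\Lambda u\mp iv$. These satisfy $\oint\|\Lambda^{-1}\xi_\pm\|^2ds\lesssim1$ and $\oint\|\xi_\pm\|^2ds\lesssim k^2$. By (B.2),

$$\xi_\pm'=\pm i\tilde\Lambda h\xi_\pm\pm i(Fu+hf).$$

For either sign, write $\xi=\xi_<+\xi_>$ for the parts with $n<k$ and $n\ge k$. For $n<k\le l$, equations (3) and (B.1) give $|y_{nl}|\omega_n\omega_l\lesssim k/(j_n+j_l)$. Hence $|\langle h\xi_<,\xi_>\rangle|\lesssim k\|\Lambda^{-1}\xi\|^2$.

We differentiate $\Phi_\pm=\|\Lambda^{-1/2}\xi_\pm\|^2$. The term $i\langle h\xi_<,\xi_<\rangle$ is imaginary and drops out, leaving

$$\pm\Phi_\pm'+2\langle h\xi_>,\xi_>\rangle\lesssim k\|\Lambda^{-1}\xi\|^2+\|Fu+hf\|\,\|\Lambda^{-1}\xi\|.\tag{B.3}$$

The integral of the right-hand side is $\lesssim k$. Also $\oint\Phi_\pm\,ds\lesssim k$ by Cauchy–Schwarz. A periodic function is bounded by its mean plus the integral of the positive part of its derivative, or equally of the negative part. As $L>1$, we conclude that $\sup\Phi_\pm\lesssim k$. Since $\Phi_++\Phi_-=2\|U\|^2$, this proves (15).

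Integrating (B.3) around the channel and using $\xi_++\xi_-=2\tilde\Lambda u$, we also obtain

$$\oint\|\mathbf 1(\hat n\ge k)\Lambda u\|^2ds\lesssim k.\tag{B.4}$$

## Appendix C. Comparison with the sign of the momentum

We prove (17). Define $Q^\flat$ in the same way as $Q$, with $\Pi^\flat$ in place of $\Pi_*$. We know that $\|\Pi_*-\Pi^\flat\|_1=O(1)$ and $\|\Lambda^{-1/2}\|^2\le k^{-1/2}$, so (16) gives $\|Q-Q^\flat\|_2^2=O(k^{1/2})$. By (9),

$$Q^\flat\varphi_i=\tfrac12\mathbf 1(\hat n<k)(u_i+\lambda^{-1}Pu_i),\qquad\lambda=(E_i-\hat n^2)^{1/2}.$$

For each mode $n$, equation (15) implies

$$\sum_{E_i\in I_k}\oint\big(|u_{i,n}|^2+\omega_n^{-2}|v_{i,n}|^2\big)\,ds=O(k/\omega_n).\tag{C.1}$$

The sum of these bounds over $n\le2k$ is $O(k)$. By (B.4), the modes $n>2k$ carry a weight $O(1/k)$ of each eigenfunction. Hence $\dim\mathcal H_k=O(k)$.

Put $q=k^{3/5}$ and $M=\sqrt{kq}=k^{4/5}$. Let $g(n)$ equal $1$ for $n\le k-2q$, vanish for $n\ge k-q$, and be linear in between. For $u=u_i$ define

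$$\eta_\pm=\tfrac12g(\hat n)(u\pm\lambda^{-1}Pu).$$

We apply (C.1) to the modes with $|n-k|\le2q$ and (B.4) to the higher ones. This gives

$$\sum_{E_i\in I_k}\big(\|Q^\flat\varphi_i-\eta_+\|^2+\|\varphi_i-\eta_+-\eta_-\|^2\big)=O\big(k\sqrt{q/k}+k/q\big)=O(k^{4/5}).\tag{C.2}$$

It remains to show that $\eta_\pm$ has momentum of the right sign. Put $g_\tau=ge^{-\tau\lambda}$ and $\tilde g_\tau=g_\tau/\lambda$. Since $\lambda^2=D$ on the support of $g$,

$$2(P-\lambda)e^{-\tau\lambda}\eta_+=[P,g_\tau]u+[P,\tilde g_\tau]Pu+\tilde g_\tau(P^2-D)u .\tag{C.3}$$

Equation (4) gives $(P^2-D)u=\kappa h^{-1}\partial_yu$, which has norm $O(k)$. We also have $\|Pu\|=O(k)$ and, by $H^2$ regularity, $\|P^2u\|=O(k^2)$.

On the support of $g$ we have $\lambda\ge M$ and $|\partial\lambda/\partial n|\le k/M$. The Lipschitz constants of $g_\tau$ and $\tilde g_\tau$ as functions of $n$ are therefore $\lesssim q^{-1}e^{-\tau M/2}$ and $\lesssim(Mq)^{-1}e^{-\tau M/2}$ respectively.

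For any function $X(\hat n)$ vanishing for $n\ge k$ we have $[P,X]=\kappa h^{-1}[X,y]P$. Moreover, $|y_{nl}|\lesssim(n-l)^{-2}$ and Schur's test give $\|[X,y]\|\lesssim\operatorname{Lip}(X)\log k$. The norm of (C.3) is thus $O(k^2(Mq)^{-1}\log k)\,e^{-\tau M/2}$.

Finally we use the semigroup argument familiar from Sylvester's equation [14]. The vector $e^{\tau P}\mathbf 1(P\le0)e^{-\tau\lambda}\eta_+$ tends to zero as $\tau\to\infty$. Integrating its derivative gives

$$\|\mathbf 1(P\le0)\eta_+\|\le\int_0^\infty\|(P-\lambda)e^{-\tau\lambda}\eta_+\|\,d\tau=O\Big(\frac{k^2\log k}{M^2q}\Big)=O(k^{-1/5}\log k).$$

By complex conjugation the same bound holds for $\mathbf 1(P\ge0)\eta_-$. The squares of these errors sum to $O(k^{3/5}\log^2k)$ over the window. We insert this and (C.2) into the identities

$$\chi\varphi_i-\eta_+=\chi(\varphi_i-\eta_+-\eta_-)-(1-\chi)\eta_++\chi\eta_-,$$

$$\mathbf 1(P=0)\varphi_i=\mathbf 1(P=0)(\varphi_i-\eta_+-\eta_-)+\mathbf 1(P=0)\eta_++\mathbf 1(P=0)\eta_- .$$

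Together with the bound on $Q-Q^\flat$, this proves (17).
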